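\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}[section]

\newcommand{\re}{\operatorname{Re}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A pigeonhole proof of Omega theorems for logarithmic derivatives]{A pigeonhole proof of Omega theorems for logarithmic derivatives of zeta and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~Yang's $\Omega$-theorems for $\zeta'/\zeta$ on the $1$-line and for $L'/L$ at $s=1$, with a better constant. The proof uses the pigeonhole principle and the positivity of a square. It needs no resonator and no approximation by Dirichlet polynomials.
\end{abstract}

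\maketitle

\section{Introduction}

The function $-\zeta'/\zeta$ is the generating Dirichlet series of the von Mangoldt function, and its size near the $1$-line has long been of interest in prime number theory. Work of Landau \cite{Lan} from 1911 gives $\zeta'(1+\ii t)/\zeta(1+\ii t)=\Omega(\log_2 t)$, and in 1913 Bohr--Landau \cite{BL} found larger values to the left of this line. In the other direction, Littlewood \cite{Lit} showed that the Riemann hypothesis implies
\[
\left|\frac{\zeta'}{\zeta}(1+\ii t)\right|\leqslant 2\log_2 t+O(1).
\]
By recent work of Dong--Q.~Yang--Zhao--Zhou \cite[Theorem 1.18]{DYZZ}, the $O(1)$ can be replaced by $-\gamma-1+o(1)$.

In 2023, D.~Yang \cite[Theorem 1.1]{Yang} proved that for fixed $\beta,\epsilon\in(0,1)$ and large $T$,
\begin{equation}\label{yang}
\max_{T^\beta\leqslant t\leqslant T}-\re\frac{\zeta'}{\zeta}(1+\ii t)\geqslant \log_2T+\log_3T+\log(1-\beta)+C-\epsilon,
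\end{equation}
where
\[
C=-\log\log 4-\gamma-1-\sum_p\frac{\log p}{p(p-1)}=-2.659\ldots.
\]
He also estimated how often such values occur, and he proved analogues for Dirichlet characters modulo a prime \cite[Theorems 1.2--1.4]{Yang}. His tool is the long resonator of Aistleitner--Mahatab--Munsch \cite{AMM} and Aistleitner--Mahatab--Munsch--Peyrot \cite{AMMP}. Resonance has since given similar results near the $1$-line (Li--Zhao \cite{LZ}), on vertical progressions (Zhao \cite{Zhao}) and, conditionally, for quadratic characters (Dong--Li \cite{DL}).

The purpose of this paper is to give a simpler proof of \eqref{yang} and its three companions. The proof also allows us to replace $C$ by $-7/4$. We begin with the main theorem.

\begin{theorem}\label{zeta}
Fix $\beta\in(0,1)$. If $T$ is large enough, then
\[
\max_{T^\beta\leqslant t\leqslant T}-\re\frac{\zeta'}{\zeta}(1+\ii t)\geqslant \log_2T+\log_3T+\log(1-\beta)-\frac74.
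\]
The same lower bound therefore holds for the maximum of $|\zeta'(1+\ii t)/\zeta(1+\ii t)|$.
\end{theorem}

The argument produces a large set of such $t$, so the next result costs nothing more.

\begin{theorem}\label{zetameas}
Fix $\beta\in(0,1)$ and $x\geqslant0$. If $T$ is large enough, then
\[
\meas\left\{t\in[T^\beta,T]:-\re\frac{\zeta'}{\zeta}(1+\ii t)\geqslant \log_2T+\log_3T+\log(1-\beta)-\frac74-x\right\}\geqslant T^{1-(1-\beta)e^{-x}}.
\]
\end{theorem}

Here are the counterparts for Dirichlet $L$-functions.

\begin{theorem}\label{L}
If $q$ is a large enough prime, then
\[
\max_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\neq\chi_0}}-\re\frac{L'}{L}(1,\chi)\geqslant\log_2q+\log_3q-\frac74.
\]
\end{theorem}

\begin{theorem}\label{Lcount}
Fix $x\geqslant0$. If $q$ is a large enough prime, then
\[
\#\left\{\chi\ (\mathrm{mod}\ q):\ \chi\neq\chi_0,\ -\re\frac{L'}{L}(1,\chi)\geqslant\log_2q+\log_3q-\frac74-x\right\}\geqslant q^{1-e^{-x}}.
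\]
\end{theorem}

\begin{Remark}
Since $-7/4>C$, these four theorems imply Theorems 1.1--1.4 of \cite{Yang}, in the same order. We do not treat the further results of \cite{Yang} on the lines $\re s<1$ or on other directions in the complex plane.
\end{Remark}

The proof of \eqref{yang} in \cite{Yang} first replaces $\zeta'/\zeta$ by a Dirichlet polynomial, using Perron's formula and a contour inside the zero-free region. It then builds an Euler product resonator, bounds its maximum from above and its mean square from below, extends two Gaussian-weighted moments to the real line, and compares them term by term. We need none of these steps. The pigeonhole principle gives a large set $A\subset[0,T]$ on which $n^{-\ii u}$ is nearly constant for every prime power $n\leqslant X$, where $X\asymp\log T\log_2T$. We then average over differences of points of $A$. For $\sigma>1$,
\begin{equation}\label{square}
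\int_A\int_A-\re\frac{\zeta'}{\zeta}\bigl(\sigma+\ii(u-v)\bigr)\dd u\dd v=\sum_{n=1}^\infty\frac{\Lambda(n)}{n^\sigma}\left|\int_A n^{-\ii u}\dd u\right|^2.
\end{equation}
The terms with $n\leqslant X$ give the main term, and all other terms are nonnegative.

Both ingredients have a history. The use of the box principle for large values of $\zeta$ goes back to Bohr and Landau. Granville--Soundararajan \cite[Section 6]{GS} combined it with the positivity of the Fej\'er kernel to find values $|\zeta(1+\ii t)|\geqslant e^\gamma(\log_2T+\log_3T-\log_4T+O(1))$, and the term $\log_4T$ was removed in \cite{AMM} by resonance. The argument closest to ours is due to Lamzouri \cite{Lam26}, building on \cite{Lam17}. To obtain large values of $L(\sigma,\chi)$ for characters of fixed order, he sorts characters by their exact values at small primes, averages over quotients of two characters in the same class, and obtains positivity from a square. Averages over quotients of characters also appear, together with a resonator, in Darbar--Kerr--Munsch--Shparlinski \cite{DKMS}.

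We add two things. First, our phases range over the whole circle, so they can only be sorted approximately, and we sort the phase at $n$ to accuracy $\sqrt{n/X}$. This choice avoids the loss of $\log_4T$; it plays the role of the coefficients $1-p/X$ in \cite{AMM}. Second, we apply positivity to the full Dirichlet series in $\re s>1$, so that no approximation formula is required.

\bigskip

\textbf{Notations:} 1) $\log_j$ is the $j$-fold iterated logarithm, and $\gamma$ is Euler's constant. 2) $\Lambda$ is the von Mangoldt function, and $\chi_0$ is the principal character. 3) $|A|$ is the Lebesgue measure of a set of reals, or the cardinality of a set of characters. 4) Throughout, $\eta=1/200$.

\section{Proof of Theorem \ref{zeta}}

We state the pigeonhole step for a general measure space, so that it applies both to an interval and to a group of characters.

\begin{lemma}\label{box}
Fix $\kappa\in(0,1]$, let $Q$ be large enough in terms of $\kappa$, and put
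\[
X=\frac25\,\kappa\log Q\log_2Q,\qquad V=\log_2Q+\log_3Q+\log\kappa-\frac74.
\]
Let $(S,\mu)$ be a measure space with $0<\mu(S)<\infty$. For each prime power $n\leqslant X$, let $z_n$ be a measurable function from $S$ to the unit circle. Then there is a measurable set $A\subset S$ such that
\begin{equation}\label{boxeq}
\mu(A)\geqslant\mu(S)\,Q^{-\kappa+\eta\kappa}\qquad\text{and}\qquad\sum_{n\leqslant X}\frac{\Lambda(n)}{n}\left|\int_Az_n\dd\mu\right|^2\geqslant(V+\eta)\,\mu(A)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(y)$ be the number of prime powers up to $y$. We use the prime number theorem in the forms
\begin{equation}\label{pnt}
P(y)\sim\frac{y}{\log y},\qquad\sum_{n\leqslant y}\Lambda(n)\sim y,\qquad\sum_{n\leqslant y}\frac{\Lambda(n)}{n}=\log y-\gamma+o(1).
\end{equation}

For each prime power $n\leqslant X$, cut the unit circle into $m_n=\lceil2\pi\sqrt{X/n}\,\rceil$ equal half-open arcs. Sort the points of $S$ into $K=\prod_n m_n$ classes according to the arcs in which the values $z_n$ fall. Let $A$ be a class of largest measure, so that $\mu(A)\geqslant\mu(S)/K$. Since $m_n\leqslant(2\pi+1)\sqrt{X/n}$,
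\[
\log K\leqslant P(X)\log(2\pi+1)+\frac12\int_2^X\frac{P(y)}{y}\dd y=\left(\log(2\pi+1)+\frac12+o(1)\right)\frac{X}{\log X}.
\]
Here $\log(2\pi+1)+\frac12=2.4855\ldots<\frac52(1-\eta)$, and $X/\log X\leqslant\frac25\kappa\log Q$ because $X\geqslant\log Q$. Hence $K\leqslant Q^{(1-\eta)\kappa}$, which gives the first inequality.

On $A$, the function $z_n$ stays within an angle $\theta_n=\frac12\sqrt{n/X}$ of the midpoint $w_n$ of one arc. Therefore
\[
\left|\int_Az_n\dd\mu\right|\geqslant\int_A\re(\overline{w_n}z_n)\dd\mu\geqslant\mu(A)\cos\theta_n>0.
\]
As $\cos^2\theta_n\geqslant1-\theta_n^2$, the sum in \eqref{boxeq} is at least $\mu(A)^2$ times
\[
\sum_{n\leqslant X}\frac{\Lambda(n)}{n}\left(1-\frac{n}{4X}\right)=\log X-\gamma-\frac14+o(1).
\]
This exceeds $V+\eta$ for large $Q$, since $\gamma+\frac14+\log\frac52=1.7435\ldots<\frac74-\eta$.
\end{proof}

Now put
\[
F(s)=-\re\left(\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\right).
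\]
We need two textbook facts \cite[Chapter 13]{Apo}. First, $\zeta$ has a simple pole at $1$ and no zeros in $\re s\geqslant1$, so $F$ is continuous on this closed half-plane. Second, $\zeta'(1+\ii t)/\zeta(1+\ii t)\ll(\log t)^9$ for $t\geqslant e$. The function $F(1+\ii t)$ is even in $t$ and equals $-\re(\zeta'/\zeta)(1+\ii t)$ for $t\neq0$. In particular, it is $O((\log T)^9)$ for $|t|\leqslant T$.

Apply Lemma \ref{box} with $Q=T$, $\kappa=1-\beta$, $S=[0,T]$ and $z_n(u)=n^{-\ii u}$. The resulting set satisfies $|A|\geqslant T^{\beta+\eta\kappa}$. For $\sigma>1$, the identity \eqref{square} follows by termwise integration of an absolutely convergent series. On its left side we write
\[
-\re\frac{\zeta'}{\zeta}(\sigma+\ii t)=F(\sigma+\ii t)+\frac{\sigma-1}{(\sigma-1)^2+t^2}.
\]
The last term is positive and has integral $\pi$ over $t\in\mathbb R$, so it contributes at most $\pi|A|$. On the right side of \eqref{square} we discard the terms with $n>X$. Letting $\sigma\to1^+$, and using \eqref{boxeq} and the continuity of $F$, we get
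\begin{equation}\label{mean}
(V+\eta)|A|^2\leqslant\int_A\int_AF\bigl(1+\ii(u-v)\bigr)\dd u\dd v+\pi|A|.
\end{equation}

Let $E=\{t\in[0,T]:F(1+\ii t)\geqslant V\}$. The pairs $(u,v)\in A^2$ with $|u-v|\in E$ form a set of measure at most $2|A||E|$. At all other pairs the integrand in \eqref{mean} is less than $V$, and $V>0$. Thus
\[
(V+\eta)|A|^2\leqslant V|A|^2+O\bigl(|A||E|(\log T)^9\bigr)+\pi|A|.
\]
It follows that $|E|\gg|A|(\log T)^{-9}\geqslant T^{\beta+\eta\kappa}(\log T)^{-9}$, so $|E|\geqslant2T^\beta$ for large $T$. Removing $[0,T^\beta)$ from $E$, we conclude that
\begin{equation}\label{final}
\meas\left\{t\in[T^\beta,T]:-\re\frac{\zeta'}{\zeta}(1+\ii t)\geqslant\log_2T+\log_3T+\log(1-\beta)-\frac74\right\}\geqslant T^\beta.
\end{equation}
In particular this set is not empty, which proves the theorem.\qed

\section{Proof of Theorem \ref{zetameas}}

Apply \eqref{final} with $\beta'=1-(1-\beta)e^{-x}$ in place of $\beta$. We have $\beta\leqslant\beta'<1$ and $\log(1-\beta')=\log(1-\beta)-x$, and the theorem follows.\qed

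\section{Proof of Theorems \ref{L} and \ref{Lcount}}

Theorem \ref{L} is the case $x=0$ of Theorem \ref{Lcount}, so we prove the latter. Apply Lemma \ref{box} with $Q=q$ and $\kappa=e^{-x}$, taking for $S$ the group of characters modulo $q$ with counting measure, and $z_n(\chi)=\chi(n)$. These values lie on the unit circle because $q$ is prime and $X<q$. We obtain a set $A$ of characters with $|A|\geqslant\frac12q^{1-\kappa+\eta\kappa}$.

This time we stop at $\sigma=1+(\log q)^{-3}$. Uniformly for $n\leqslant X$ we have $n^{-\sigma}=n^{-1}(1+O(1/\log q))$. Hence, by \eqref{boxeq}, for large $q$,
\[
\sum_{\chi,\psi\in A}-\re\frac{L'}{L}(\sigma,\chi\overline\psi)=\sum_{n=1}^\infty\frac{\Lambda(n)}{n^\sigma}\Biggl|\sum_{\chi\in A}\chi(n)\Biggr|^2\geqslant\left(V+\frac{2\eta}3\right)|A|^2.
\]
Let $E$ be the set of characters $\chi$ with $-\re(L'/L)(\sigma,\chi)\geqslant V+\eta/3$. At most $|A||E|$ pairs $(\chi,\psi)\in A^2$ have $\chi\overline\psi\in E$. Moreover, every character, including $\chi_0$, satisfies the trivial bound
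\[
\left|\frac{L'}{L}(\sigma,\chi)\right|\leqslant-\frac{\zeta'}{\zeta}(\sigma)\ll(\log q)^3.
\]
Therefore
\[
\left(V+\frac{2\eta}3\right)|A|^2\leqslant\left(V+\frac\eta3\right)|A|^2+O\bigl(|A||E|(\log q)^3\bigr).
\]
So $|E|\gg|A|(\log q)^{-3}$, and $|E|\geqslant q^{1-\kappa}+2$ for large $q$. Only two characters modulo $q$ are real, so $E$ contains at least $q^{1-\kappa}$ non-real characters.

It remains to pass from $\sigma$ to $1$. By the classical zero-free region \cite[Theorems 11.3 and 11.4]{MV}, there is an absolute constant $c>0$ such that, for every non-real $\chi$ modulo $q$, the function $(L'/L)(s,\chi)$ is holomorphic and $O(\log q)$ in the disc $|s-1|\leqslant c/\log q$. By Cauchy's estimate its derivative is $O((\log q)^2)$ on $[1,\sigma]$. For each non-real $\chi\in E$ we thus have
\[
-\re\frac{L'}{L}(1,\chi)\geqslant V+\frac\eta3+O\left(\frac1{\log q}\right)\geqslant V=\log_2q+\log_3q-\frac74-x,
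\]
as required.\qed

\section{Further Discussions}

The prime number theorem served only to improve the constant. To recover the theorems of \cite{Yang}, one can replace \eqref{pnt} by Chebyshev's estimates
\[
P(y)\leqslant(\log4+o(1))\frac{y}{\log y},\qquad\sum_{n\leqslant y}\Lambda(n)\leqslant(\log4+o(1))\,y,
\]
together with
\[
\sum_{n\leqslant y}\frac{\Lambda(n)}n\geqslant\frac1y\sum_{n\leqslant y}\Lambda(n)\left\lfloor\frac yn\right\rfloor=\frac{\log(\lfloor y\rfloor!)}{y}=\log y-1+o(1).
\]
Take $X=\frac27\kappa\log Q\log_2Q$ in Lemma \ref{box}. The two numerical inequalities in its proof become
\[
\frac27\left(\log(2\pi+1)+\frac12\right)\log4=0.984\ldots<1-\eta,\qquad1+\frac{\log4}4+\log\frac72=2.599\ldots<2.61-\eta.
\]
Nothing else changes, and we obtain Theorems \ref{zeta}--\ref{Lcount} with $-2.61$ in place of $-7/4$. This is still larger than $C$.

Finally, we explain why the arcs depend on $n$. If the same number $m$ of arcs were used for every $n\leqslant X$, our lower bound for the sum in Lemma \ref{box} would fall short of $\log X$ by an amount of order $(\log X)/m^2+O(1)$. To keep this bounded we would need $m\gg\sqrt{\log X}$. The condition $m^{P(X)}\leqslant T$ would then restrict us to $X\ll\log T\log_2T/\log_3T$, and we would lose a term $\log_4T$ as in \cite{GS}. With arcs of length about $\sqrt{n/X}$, the total loss is bounded, and so is the average of $\log m_n$ over the prime powers $n\leqslant X$.

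\end{document}
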